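\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Corollary B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\tH}{\widetilde H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Qd}{Qd}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tr}{tr}

\begin{document}

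\title{Smooth group actions on spheres with rank one isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which rank two finite groups act smoothly on a sphere with rank one prime power isotropy, except for the groups whose involutions generate $A_6$ or $PSL_2(17)$. Such an action exists for every rank two group of odd order, and for every $\Qd(p)$-free rank two group with a central involution. These groups therefore act freely and smoothly on a product of two spheres.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. We write $\rk_pG$ for the largest $k$ such that $G$ contains $(\bZ/p)^k$, and call the maximum over all primes the \emph{rank} of $G$. By the theorems of Milnor \cite{Mi} and Madsen, Thomas and Wall \cite{MTW}, a group acts freely and smoothly on some sphere exactly when it has rank at most one and its involutions are central. This paper treats the next case. An action has \emph{rank one prime power isotropy} if each isotropy subgroup has prime power order and rank at most one.

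\begin{question}
Which rank two finite groups act smoothly on a sphere with rank one prime power isotropy?
\end{question}

One obstruction comes from the groups $\Qd(p)=(\bZ/p)^2\rtimes SL_2(p)$. Call $G$ \emph{$\Qd(p)$-free} if there is no odd prime $p$ and subgroup $K$ of order prime to $p$ such that $N_G(K)/K$ contains $\Qd(p)$. A group which acts with rank one isotropy on a finite complex $X\simeq S^n$ is $\Qd(p)$-free (see \cite[Theorem 3.3]{U} and \cite[Proposition 5.4]{HY16}).

The known general existence theorems are for CW-complexes. After the case $G=S_5$ was settled in \cite{HPY}, Hambleton and Yal\c c\i n \cite[Theorem A]{HY16} constructed finite $G$-homotopy representations with rank one prime power isotropy. They assumed that $G$ is $\Qd(p)$-free, that it satisfies a regularity condition at the prime $2$, and that $\rk_q(N_G(H)/H)\leq1$ for suitable $p$-subgroups $H$ and all $q\neq p$. In \cite{HY17} they removed the last two assumptions, at the cost of obtaining only a finite $G$-CW-complex $X\simeq S^n$, with no control on its dimension. Their recent survey \cite{HY26} presents these complexes as potential models for smooth actions.

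Our main result produces smooth actions, needs no condition on the ranks of normalizer quotients, and has a converse. Let $3{\cdot}A_6$ denote the non-split central extension of $A_6$ by $\bZ/3$. For $k\geq1$, let $\Delta_k=(\bZ/2^k)^2\rtimes S_3$ be the group of monomial matrices in $SU(3)$ whose non-zero entries are $2^k$-th roots of unity, so that $\Delta_1=S_4$.

\begin{thma}
Let $G$ be a rank two finite group, and let $N$ be the subgroup generated by its involutions. Consider the following conditions:
\begin{enumerate}
\item[(i)] $\rk_2G\leq1$;
\item[(ii)] the centre of $G$ has even order;
\item[(iii)] $N\cong(\bZ/2)^2$ or $N\cong3{\cdot}A_6$;
\item[(iv)] $G=N\times O$, where $O$ has odd order and $N$ is one of $\Delta_k$, $A_5$, $PSL_2(7)$, $PSU_3(3)$, $PSU_3(4)$.
\end{enumerate}
If $G$ is $\Qd(p)$-free and satisfies one of these conditions, then $G$ acts smoothly on a standard sphere with rank one prime power isotropy. Conversely, if $G$ acts smoothly on a homotopy sphere with rank one prime power isotropy, then $G$ is $\Qd(p)$-free, and either one of \textup{(i)--(iv)} holds or $N$ is isomorphic to $A_6$ or $PSL_2(17)$.
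\end{thma}

We do not know what happens when $N$ is $A_6$ or $PSL_2(17)$. For every other group, and in particular for every solvable group, Theorem A answers the question. It shows that all rank two groups of odd order act, a case singled out in \cite[Section 6]{HY16}.

Adem and Smith \cite{AS} and Jackson \cite{J} constructed free actions of $\Qd(p)$-free rank two groups on finite complexes homotopy equivalent to $S^n\times S^m$. Smooth free actions were known for $p$-groups with $p$ odd and for various other families (see \cite{ADU}, \cite{UY}). Theorem A gives the following.

\begin{thmb}
A $\Qd(p)$-free rank two group satisfying one of \textup{(i)--(iv)} acts freely and smoothly on a product of two spheres. In particular, this holds for every rank two group of odd order.
\end{thmb}

One might hope that all $\Qd(p)$-free rank two groups act smoothly once isotropy subgroups of composite order are allowed. This is false.

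\begin{thmc}
Let $G=(\bZ/5)^2\rtimes S_4$, where the odd permutations act by $-1$ and the even ones act trivially. Then $G$ has rank two and is $\Qd(p)$-free, but it has no smooth action on a homotopy sphere with all isotropy subgroups of rank at most one.
\end{thmc}

The existence part of Theorem A follows from a realization theorem for groups of any rank, Theorem \ref{thm:real}. Its proof involves no computation of surgery groups. We join a finite $G$-complex $Y\simeq S^{m-1}$ with a finite $G$-set, thicken the join to a $2m$-dimensional $G$-manifold $W$, and move the top handles until the intersection form is unimodular. The required sphere is then $\partial W$.

Several ingredients come from earlier work. The construction of $Y$ is a version, with control on dimensions, of the $G$-CW-surgery in \cite{OP} and \cite[Theorem B]{HY17}; a form of the latter result was stated by Petrie \cite{P}. Equivariant thickening along a vector bundle is a standard method (see \cite{O}). The handle moves are those of Wall \cite[Theorem 5.8]{W}, together with the extra move at an involution which underlies Morimoto's use of Bak groups \cite{Mo}.

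The paper is arranged as follows. Section \ref{sec:adm} states the realization theorem. Sections \ref{sec:form} and \ref{sec:complex} construct the form and the complex, Section \ref{sec:thick} constructs $W$, and Section \ref{sec:int} computes its intersection forms. Theorem A and Corollary B are proved in Section \ref{sec:A}. Section \ref{sec:ex} contains examples and the proof of Theorem C.

\section{Admissible class functions}\label{sec:adm}

Let $G$ be any finite group. Fix Sylow subgroups $G_p$ and a normal subgroup $\Omega$. Put $H_2=\Omega G_2$, and put $H_p=G_p$ for each odd prime $p$ dividing $|G|$. Let $\cL$ be the family of subgroups of conjugates of the $H_p$.

Let $\chi$ be a conjugation invariant function on the union of the members of $\cL$, whose restriction to each $H\in\cL$ is the character of a non-zero complex representation $V_H$. Set $m(H)=\dim_\bR (V_H)^H$ for $H\in\cL$, and $m(H)=0$ for $H\notin\cL$. Let $\cI$ be the family of subgroups with $m(H)>0$.

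\begin{definition}\label{def:adm}
The function $\chi$ is \emph{admissible} if:
\begin{enumerate}
\item[(a)] every member of $\cI$ has prime power order;
\item[(b)] $\chi$ vanishes on $H_2\smallsetminus\Omega$;
\item[(c)] for $K<J$ in $\cI$, either $2m(J)\leq m(K)$, or $K$ is a non-trivial $2$-group and $m(J)=m(K)$;
\item[(d)] for $K<J$ in $\cI$ with $[J:K]=2$ and $2m(J)=m(K)$, the function $\chi$ vanishes on $J\smallsetminus K$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:real}
If $\chi$ is admissible, then there is an integer $k\geq1$ and a smooth $G$-action on a standard sphere $X$ such that $\dim X^K=k\,m(K)-1$ for $K\in\cI$, and $X^K=\emptyset$ for $K\notin\cI$.
\end{theorem}

We fix an admissible $\chi$ until the end of Section \ref{sec:int}. For a $2$-group $K\in\cI$, let $\overline K$ be the subgroup of $K\Omega$ which fixes $(V_{K\Omega})^K$ pointwise. For the other $K\in\cI$, let $\overline K=K$. We call $K$ \emph{closed} if $\overline K=K$. Note that $m(\overline K)=m(K)$, that $\overline K$ is closed, and that the trivial group is closed by (c).

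\begin{lemma}\label{lem:closed}
If $K\leq J$ lie in $\cI$, then $\overline K\leq\overline J$. If $K$ is closed and $J>K$ is any subgroup, then $2m(J)\leq m(K)$.
\end{lemma}

\begin{proof}
The first claim only concerns $2$-groups. In that case $\overline K\leq J\Omega$, and $\overline K$ fixes the $K$-fixed vectors of $V_{J\Omega}$, hence also the $J$-fixed vectors.

For the second claim, by (c) we need only exclude $2$-groups $J>K$ with $m(J)=m(K)$. By (b), we have $m(J)=m(J\cap\Omega)/[J\Omega:\Omega]$, and similarly for $K$. So $m(J)=m(K)$ forces $J\Omega=K\Omega$, and then $J\leq\overline K=K$.
\end{proof}

It follows that the intersection of a closed subgroup with another closed subgroup, or with a conjugate of some $H_p$, is closed. We put $R_K=\Zp$ if $K$ is a non-trivial $p$-group, and $R_1=\bZ$.

\section{A unimodular form}\label{sec:form}

For a finite set $\Lambda$, let $I(\Lambda)$ be the kernel of the augmentation $\bZ[\Lambda]\to\bZ$. The following form will be the intersection form of $W$.

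\begin{proposition}\label{prop:form}
There is a finite $G$-set $\Lambda=\coprod_p\Lambda_p$, with each $\Lambda_p$ a non-empty union of copies of $G/H_p$, a $G$-invariant function $\ve\colon\Lambda\to\{\pm1\}$, and a $G$-invariant symmetric form $b$ on $\bZ[\Lambda]$, such that:
\begin{enumerate}
\item[(i)] $b$ is unimodular on $I(\Lambda)$, with signature divisible by $8|G|$;
\item[(ii)] $b(s,s')\equiv\ve_s\delta_{ss'}\pmod{|G_s\cap G_{s'}|}$ for all $s,s'\in\Lambda$, with equality if $s,s'\in\Lambda_2$;
\item[(iii)] $b(y,ty)$ is even for all $y\in I(\Lambda)$ and all $t\in\Omega$ with $t^2=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Over $\bZ[1/2]$ the $E_8$ form becomes the identity form, after a base change of determinant $\pm1$. Since $SL_8(\bZ)\to SL_8(\bZ/n)$ is onto, for each odd $p$ there is a Gram matrix $A_p$ of $E_8$ which is congruent to the identity modulo $|G_p|$. Put $\gamma_2=1$, and for odd $p$ put
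$$\gamma_p=(1+|G_p|)^2\,\mathbf 1^TA_p^{-1}\mathbf 1,\qquad\mathbf 1=(1,\dots,1)^T.$$
Both $1+|G_p|$ and $\mathbf 1^TA_p^{-1}\mathbf 1$ are even, so $\gamma_p\equiv8\pmod{8|G_p|}$. A prime $p$ dividing $[G:H_2]$ is odd and does not divide $[G:H_p]\gamma_p$. Hence there are integers $a_p$ with $\sum_p a_p[G:H_p]\gamma_p=1$.

A \emph{block} of type $2$ is one copy of $G/H_2$, with the identity form. A block of odd type $p$ consists of eight copies of $G/H_p$, with the tensor product of $A_p$ and the identity form. Let $\Lambda_p$ be a non-empty union of blocks of type $p$, with signs $\ve$ whose sum over these blocks is $a_p$. Let $b_0$ be the orthogonal sum of the signed forms.

Define $\eta\colon\bZ[\Lambda]\to\bZ$ to be $1$ on $\Lambda_2$, and $1+|G_p|$ on $\Lambda_p$ for $p$ odd. The vector dual to $\eta$ has norm $\sum a_p[G:H_p]\gamma_p=1$. Thus $b_0$ is unimodular on $\ker\eta$. Its signature there is $\sum_{p>2}a_p[G:G_p](8-\gamma_p)$, which is divisible by $8|G|$.

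Fix $s_1\in\Lambda_2$. Let $\omega$ be the $G$-automorphism of $\bZ[\Lambda]$ which fixes $\Lambda_2$, and sends a chosen point $s$ in each other orbit to $s-\sum_{g\in G_s}gs_1$. Then $\eta\omega$ is the augmentation, so the form $b(x,y)=b_0(\omega x,\omega y)$ satisfies (i).

The form $b_0$ satisfies (ii). If $H=G_s\cap G_{s'}$, then $\omega s-s$ and $\omega s'-s'$ pair with any $H$-fixed vector to a multiple of $|H|$. So $b$ satisfies (ii) as well.

For (iii), write $\omega y=y'+y''$ with $y'\in\bZ[\Lambda_2]$ and $y''$ supported on the other blocks. Since $t$ fixes $\Lambda_2$, we have $b_0(y',ty')\equiv\eta(y')=-\eta(y'')\equiv0\pmod2$. The number $b_0(y'',ty'')$ is even, because each $A_p$ is even and the terms from cosets interchanged by $t$ occur in equal pairs.
\end{proof}

\section{Construction of the finite complex}\label{sec:complex}

We use two known results.

\begin{theorem}[{\cite[Theorem 2.1]{HY17}}]
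There is a finite-dimensional contractible $G$-CW-complex $B_0$ with prime power isotropy, such that $B_0^P$ is $\Zp$-acyclic for every prime $p$ and every $p$-subgroup $P$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.7]{LO}}]\label{thm:LO}
Let $B$ be a finite-dimensional $G$-CW-complex. Suppose given complex representations $V_H$ of the subgroups with $B^H\neq\emptyset$, compatible up to isomorphism with restriction and conjugation. Then for some $k\geq1$ there is a complex $G$-vector bundle over $B$ with fibre $V_{G_x}^{\oplus k}$ at each point $x$.
\end{theorem}

Replacing $B_0$ by $B_0*B_0$, we assume that each $B_0^P$ is simply connected. Let $h$ be the order of the finite group $\widetilde K_0(\bZ G)$, and put $B=\Lambda*B_0^{*h}$. This space is contractible, has isotropy in $\cL$, and has $\Zp$-acyclic fixed sets for all $p$-subgroups.

Multiples of $\chi$ are admissible. After passing to one, we may assume that there is a complex $G$-vector bundle $\xi$ over $B$ such that $\xi^{\oplus h}$ has fibres $V_H$, and that all the numbers $n(K)=m(K)/h$ are divisible by $8$.

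Let $E_0$ be the sphere bundle of $\xi$ over one copy of $B_0$. For $K\in\cI$, the space $E_0^K$ is a simply connected $R_K$-homology sphere of dimension $n(K)-1$. It is oriented by the complex structure of $\xi$, and $N_G(K)$ preserves this orientation. For $K\notin\cI$ it is empty. Put $E=E_0^{*h}$, which maps to $B_0^{*h}$. For each $p$-subgroup $P$, the fibre over a point of $B_0^P$ gives a $P$-map
\begin{equation}\label{eq:j}
j\colon S(V_P)\to E
\end{equation}
which is an orientation preserving $\Zp$-homology equivalence on all fixed sets.

\begin{proposition}\label{prop:Y}
There is a simply connected finite $G$-CW-complex $Y$, all of whose isotropy subgroups are closed, and a $G$-map $Y\to E$, such that for each $K\in\cI$ we have $\dim Y^K\leq m(K)-1$ and $Y^K\to E^K$ is an $R_K$-homology equivalence.
\end{proposition}

\begin{proof}
We first construct $Y_0\to E_0$ with these properties at all $K\neq1$, with $n(K)$ in place of $m(K)$. We treat the conjugacy classes of closed subgroups by decreasing order. This suffices, since $Y_0^K=Y_0^{\overline K}$ and $E_0^{\overline K}\to E_0^K$ is an $R_K$-homology equivalence.

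Let $K$ be the next closed subgroup, and put $n=n(K)$ and $\Gamma=N_G(K)/K$. The complex $Y'$ built so far has $\dim Y'^K<n/2$ by Lemma \ref{lem:closed}. Attach finitely many cells $G/K\times D^i$ with $i\leq n-2$, so that $Y'^K$ becomes simply connected and $H_i(E_0^K,Y'^K;R_K)=0$ for $i\leq n-2$. The only remaining relative homology group is
$$M=H_{n-1}(E_0^K,Y'^K;R_K).$$
It is finitely generated, and it is torsion free because $\dim Y'^K\leq n-2$. If the prime $p$ is not invertible in $R_K$, then $Y'^K\to E_0^K$ is a $\Zp$-homology equivalence on the fixed set of every non-trivial $p$-subgroup of $\Gamma$. Hence $M$ is cohomologically trivial, and so it is a projective $R_K\Gamma$-module \cite[VI.8, VII.10]{B}.

Suppose that $K\neq1$, and let $1\neq g\in\Gamma$. The Lefschetz number of $g$ on $E_0^K$ is zero. On $Y'^K$ it is the Euler characteristic of the fixed set of $g$, which is either empty or a rational homology sphere of odd dimension. So the character of $M$ vanishes at $g$. By Swan \cite{Sw}, projective $\Zp\Gamma$-modules are determined by their characters, so $M$ is free. By the Hurewicz theorem we can kill it with $(n-1)$-cells.

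For $K=1$, the module $M$ has a free submodule with finite quotient $A$ of order prime to $|G|$ \cite{Sw}. We attach $(n-1)$-cells along a basis of this submodule to obtain $Y_0$. The mapping cone of $Y_0\to E_0$ then has $A$ as its only reduced homology.

The join $Y_0^{*h}\to E$ has the required properties at all $K\neq1$. On reduced chains it is a shifted tensor power, so it is a composite of $h$ maps which each change one factor. The cone of each is a shift of the derived tensor product of $A$ with copies of $\widetilde C_*(Y_0)$ and $\widetilde C_*(E_0)$. In the Grothendieck group of finite $\bZ G$-modules of order prime to $|G|$, we have $[A'\otimes A]=[\operatorname{Tor}(A',A)]$ for all $A'$. So each of these cones has Euler class $\pm[A]$, with the same sign. The cone of $Y_0^{*h}\to E$ therefore has class $\pm h[A]=0$ in $\widetilde K_0(\bZ G)$.

Adding or deleting free cells does not change this class. Delete all the free cells of $Y_0^{*h}$ and repeat the step $K=1$, now with target $E$. This time $M$ is stably free. After adding trivially attached free $(m(1)-2)$-cells it is free, and we kill it with $(m(1)-1)$-cells.
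\end{proof}

Put $Z=\Lambda*Y$ and $T=\Lambda*E$, so that there are $G$-maps $Z\to T\to B$. The cells of $Z$ outside $\Lambda$ have closed isotropy subgroups. If $K\notin\cI$, then $Z^K=T^K=\Lambda^K$. If $K\in\cI$, then $\dim Z^K\leq m(K)$, and the reduced $R_K$-homology of $Z^K$ is concentrated in degree $m(K)$. The orientation of $E^K$ gives $N_G(K)$-isomorphisms
\begin{equation}\label{eq:hom}
H_{m(K)}(Z^K;R_K)\cong H_{m(K)}(T^K;R_K)\cong I(\Lambda^K)\otimes R_K.
\end{equation}

\section{Thickening the complex}\label{sec:thick}

Let $\tau=\xi^{\oplus2h}$, a bundle over $B$ with fibres $2V_H=V_H\oplus V_H$. A \emph{thickening} of a $G$-subcomplex $Z'\supseteq\Lambda$ of $Z$ consists of a compact smooth $G$-manifold $W$, a $G$-homotopy equivalence $W\to Z'$, and a $G$-bundle isomorphism
\begin{equation}\label{eq:bundle}
TW\oplus\bR\cong f^*\tau\oplus\bR,
\end{equation}
where $f$ is the composite $W\to Z'\to B$. We require that $W$ is built from discs $D(2V_{G_s})$ centred at the points $s\in\Lambda$, by attaching one handle
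$$G\times_K\big(D^i\times D(2V_K-\bR^i)\big)$$
for each further cell $G/K\times D^i$. On the disc at $s$, the isomorphism \eqref{eq:bundle} is to be $\mathrm{id}\oplus\ve_s$.

For $K\in\cI$, the fixed set $W^K=W^{\overline K}$ has dimension $2m(K)$ and is oriented by \eqref{eq:bundle}. For $K\notin\cI$, we have $W^K=\Lambda^K$, with the point $s$ oriented by $\ve_s$. We attach the cells of $Z$ one conjugacy class of isotropy subgroups at a time, by decreasing order, and within each class by increasing dimension.

\begin{lemma}\label{lem:extend}
Any thickening extends over the next cell.
\end{lemma}

\begin{proof}
Let the cell be $G/K\times D^i$, and put $m=m(K)\geq i$. We may assume $i>0$. Since $W^K$ has dimension $2m$ and handles of index at most $m$, the attaching map $S^{i-1}\to W^K$ can be deformed into $\partial W^K$. By Lemma \ref{lem:closed}, the points of $\partial W^K$ with isotropy larger than $K$ form a finite union of submanifolds of dimension at most $m-1$. By general position, the attaching map is homotopic to an embedding $a$ which misses these submanifolds and is disjoint from its other translates.

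The cell gives a null-homotopy of $fa$ in $B^K$, and hence an isomorphism of $a^*TW\oplus\bR$ with the trivial $K$-bundle $2V_K\oplus\bR$. The tangent bundle of $S^{i-1}$, the outward normal and the summand $\bR$ span a trivialized subbundle of rank $i+1$. This defines a map from $S^{i-1}$ to the Stiefel manifold of $(i+1)$-frames in $\bR^{2m+1}$. That manifold is $(2m-i-1)$-connected, so after a homotopy the frame is constant. The isomorphism now identifies the normal bundle of $a$ in $\partial W$ with the trivial bundle $2V_K-\bR^i$. If we attach the handle by this framing, then \eqref{eq:bundle} extends over it.
\end{proof}

Let $K$ be closed, put $\Gamma=N_G(K)/K$, and suppose that we have just attached all the handles of type $K$. Let $\lambda_K$ be the intersection form on
$$L_K=H_{m(K)}(W^K;\bZ)=H_{m(K)}(Z^K;\bZ).$$
An involution $t\in\Gamma$ is called \emph{middle} if its preimage $J>K$ satisfies $2m(J)=m(K)$. Let $Q_\Gamma$ be the group of symmetric forms on $L_K$ generated by
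\begin{gather}
(x,y)\mapsto\sum_{g\in\Gamma}\big(\alpha(gx)\beta(gy)+\beta(gx)\alpha(gy)\big),\label{eq:even}\\
(x,y)\mapsto\sum_{g\in\Gamma}\alpha(gx)\alpha(tgy),\label{eq:odd}
\end{gather}
where $\alpha,\beta\in\operatorname{Hom}(L_K,\bZ)$ and $t$ is a middle involution. We define $Q_P$ in the same way for a subgroup $P\leq\Gamma$.

\begin{lemma}\label{lem:move}
By re-attaching the handles of type $K$ and index $m(K)$, we can add any element of $Q_\Gamma$ to $\lambda_K$.
\end{lemma}

\begin{proof}
Put $m=m(K)$. Let $W_0$ be the manifold before these handles are attached, and let $M=\partial W_0^K$. The free part of the $\Gamma$-action on $M$ is connected. The group $L_K$ lies in the free $\bZ\Gamma$-module on the cores of the handles. The quotient embeds in $H_{m-1}(W_0^K)$, which is torsion free, so functionals on $L_K$ extend to this free module. Modulo forms of type \eqref{eq:even}, the form \eqref{eq:odd} is additive in $\alpha$. It is therefore enough to realize the generators in which $\alpha$ and $\beta$ are dual to cores.

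Move an attaching sphere by a regular homotopy in $M$, carrying along its framing and its translates, so that it ends in general position. This gives another thickening. To compare intersection numbers, insert a collar $M\times[0,1]$. Only the contribution from the collar changes. So $\lambda_K$ changes by the matrix of intersection numbers of the framed traces of the homotopies.

Pushing a finger of one attaching sphere through another, or through itself, along an arc in the free part, changes $\lambda_K$ by a generator \eqref{eq:even}. Both signs occur, as in \cite[Theorem 5.8]{W}.

Now let $t$ be a middle involution. Then $M^t$ has dimension $m-1$, the largest possible for a fixed set of a non-trivial element. Near a generic point of $M^t$, the isotropy group fixes $M^t$ and acts freely on the normal sphere, so $t$ is its only involution. Push a finger of an attaching sphere once across $M^t$ at such a point. Let $n_g$ be the intersection number of the trace with its translate by $g$. We have $n_g=n_{g^{-1}}$, and $n_1$ is even. For an involution $u$, the intersection points are paired off by $u$, apart from the crossings with $M^u$. So $n_t$ is odd, and $n_u$ is even for all other involutions $u$. The change in $\lambda_K$ is thus the generator \eqref{eq:odd}, modulo forms of type \eqref{eq:even}.
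\end{proof}

\section{The intersection forms}\label{sec:int}

Let $b_1$ be the restriction of $b$ to $I(\Lambda)$. For $K\neq1$, let $b_K$ be the restriction to $I(\Lambda^K)$ of the diagonal form with entries $\ve_s$. Using \eqref{eq:hom}, we say that $\lambda_K$ is \emph{standard} if $\lambda_K-b_K$ takes its values in $2|G|R_K$.

\begin{proposition}\label{prop:cong}
Let $K$ be closed, and suppose that $\lambda_J$ is standard for all closed $J>K$. Then $\lambda_K-b_K\in Q_\Gamma\otimes\Zp$ for each prime $p$ which is not invertible in $R_K$.
\end{proposition}

We work in the $p$-local equivariant stable homotopy category, for which we refer to \cite{LMS} and \cite{tD}. A map which is a $\Zp$-homology equivalence on all fixed sets is an equivalence there. The group $\pi_0^H(S^0)$ is the localized Burnside ring $A(H)$, and the degrees of a map on fixed sets are its marks. An element whose marks vanish at all non-trivial subgroups is a multiple of $[H/1]$. Any conjugation invariant function on subgroups with values divisible by $|H|$ is the mark function of an element of $A(H)$. We write $a_U\colon S^0\to S^U$ for the inclusion, and we need the following form of the equivariant Hopf theorem.

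\begin{lemma}\label{lem:hopf}
Let $\nu$ be a virtual representation of a finite group $F$, and let $C$ be an $F$-CW-complex such that $\dim\nu^J\geq0$ whenever $C^J\neq\emptyset$. For each such $J$ with $\dim\nu^J=0$, suppose given $u_J\in\pi_0^J(S^\nu)$ of degree one on the $J$-fixed set. Then the image of $\pi_0^F(C_+\wedge S^\nu)$ in $\pi_0^F(S^\nu)$ is generated by the transfers $\tr_J^F(u_J)$.
\end{lemma}

\begin{proof}
If $C^J\neq\emptyset$, then $S^\nu$ is connective as a $J$-spectrum, since all its geometric fixed point spectra are connective. So only the $0$-cells of $C$ contribute, and the image is generated by transfers from such subgroups $J$. By the isotropy separation sequence, $\pi_0^J(S^\nu)$ is generated by transfers from proper subgroups, together with $u_J$ if $\dim\nu^J=0$. Now use induction on $|J|$.
\end{proof}

\begin{proof}[The proof of Proposition \ref{prop:cong}]
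Let $P$ be a Sylow $p$-subgroup of $\Gamma$, and let $V$ be the $K$-fixed part of the representation given by $\chi$ on the preimage of $P$. In this proof $W$, $Z$, $T$, $E$, $B$, $\tau$ and $\Lambda$ denote their $K$-fixed parts. For $J\leq P$, the symbols $m(J)$ and $\lambda_J$ refer to the preimage of $J$. Let $C_2=\{1,c\}$ have sign representation $\sigma$, and let $P\times C_2$ act on $W\times W$ with $c$ interchanging the factors.

\step{Step 1: the pairing.} Shrink $W$ into its interior and collapse onto a tubular neighbourhood of the diagonal. This gives a $P\times C_2$-map $(W\times W)_+\to\Th(TW\otimes\sigma)$. After suspending by $\sigma$, we can use \eqref{eq:bundle} to map on to $\Th(\tau\otimes\sigma)$. The maps $Z\times Z\to T\times T$ and $S^{2V\sigma}\to\Th(\tau\otimes\sigma)$ are $\Zp$-homology equivalences on all fixed sets. So we obtain a stable $P\times C_2$-map
$$\varphi\colon(T\times T)_+\to S^{2V\sigma}.$$
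For $J\leq P$, the induced map on the homology of the $J$-fixed sets is the intersection pairing of $W^J$.

On the diagonal, the collapse map is the zero section, and \eqref{eq:bundle} preserves zero sections. Hence the restriction of $\varphi$ to the diagonal agrees with $T_+\to S^0\to S^{2V\sigma}$ after multiplication by $a_\sigma$. The cofibre sequence $C_{2+}\to S^0\to S^\sigma$ shows that these two maps differ by a transfer from $P$.

\step{Step 2: the cycles.} Choose $s_0\in\Lambda^P$, with $s_0\in\Lambda_2$ if $p=2$. For $s\neq s_0$ in $\Lambda$, the map \eqref{eq:j} gives
$$x_s\colon S^V=\{s,s_0\}*S(V)\to T.$$
This represents the class $s-s_0$ on each fixed set. These classes, which we also call $x_s$, form a basis of $L_K\otimes\Zp$ permuted by $P$.

Fix $s,s'\neq s_0$. Let $\tH$ be the stabilizer of the pair $(s,s')$ in $P\times C_2$, and let $H=\tH\cap P$. The map $x_s\times x_{s'}$ is $\tH$-equivariant. There is a stable splitting
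\begin{equation}\label{eq:split}
(S^V\times S^V)_+\simeq S^0\vee(C_{2+}\wedge S^V)\vee S^{V+V\sigma}.
\end{equation}
Restricting $\varphi\circ(x_s\times x_{s'})$ to the last summand gives
$$\psi\in\pi_0^{\tH}(S^\nu),\qquad\nu=V\sigma-V.$$
Let $\rho\in A(H)$ be the restriction of $\psi$ to $H$.

\step{Step 3: the marks.} Put $\kappa=\ve_{s_0}+\ve_s\delta_{ss'}$. The mark of $\rho$ at the trivial group is $\lambda_K(x_s,x_{s'})$. Let $1\neq J\leq H$. If $m(J)=0$, then $W^J=\Lambda^J$ and the mark at $J$ is $\kappa$. Otherwise the mark is $\lambda_J(x_s,x_{s'})$, which is congruent to $\kappa$ modulo $2|G|$ by hypothesis. Hence
\begin{equation}\label{eq:rho}
\rho=\kappa+2\theta+k[H/1],\qquad\lambda_K(x_s,x_{s'})=\kappa+k|H|,
\end{equation}
for some $k\in\Zp$ and some $\theta\in A(H)$ with mark zero at the trivial group. By Proposition \ref{prop:form}(ii), $b_K(x_s,x_{s'})\equiv\kappa\pmod{|H|}$. So
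$$d_{s,s'}=(\lambda_K-b_K)(x_s,x_{s'})$$
is divisible by $|H|$.

\step{Step 4: an extra factor of $2$.} Suppose that $p=2$, that $\tH\neq H$, and that $\tH$ contains no element $(t,c)$ with $t$ a middle involution. We claim that $d_{s,s'}$ is divisible by $2|H|$.

We first show that $\psi$ is a linear combination of a transfer from $H$ and of elements $\tr_J^{\tH}(u_J)$, where $J\not\leq H$ and $u_J$ is a complex linear $J$-isomorphism $V\cong V\sigma$. There are three cases.

Suppose that $s\neq s'$ and $s\in\Lambda_2$. The elements of $\tH\smallsetminus H$ move $s$, so their lifts to $G$ lie outside $\Omega$. By \ref{def:adm}(b), $V\cong V\sigma$ over $\tH$. Apply Lemma \ref{lem:hopf} with $C$ a point.

Suppose that $s\neq s'$ and $s\notin\Lambda_2$. Then $G_s$ has odd order, so $K=1$, $H=1$ and $\tH=\la(t,c)\ra$. Since $t$ is not middle, $\dim\nu^{\tH}=m(1)-2m(\la t\ra)>0$. Again apply Lemma \ref{lem:hopf} with $C$ a point.

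Suppose that $s=s'$, so that $\tH=H\times C_2$. Consider the stable map
$$S^V\to S^V_+\xrightarrow{\ \mathrm{diag}\ }(S^V\times S^V)_+\xrightarrow{\ \varphi\circ(x_s\times x_s)\ }S^{2V\sigma},$$
in which the first arrow is the fibre of $S^V_+\to S^0$. By Step 1 it is a transfer from $H$. By \eqref{eq:split} it equals $a_{V\sigma}\psi$ plus a transfer from $H$. So $a_{V\sigma}\psi=\tr(y)$ for some $y\in\pi_0^H(S^V)$. The map $a_V\colon\pi_0^H(S^0)\to\pi_0^H(S^V)$ is onto, so $y=a_Vz$ for some $z$. Thus $a_{V\sigma}(\psi-\tr z)=0$, and $\psi-\tr z$ comes from $\pi_0^{\tH}(S(V\sigma)_+\wedge S^\nu)$.

Let $J\not\leq H$ have a fixed point on $S(V\sigma)$. Then $c\notin J$, so $J$ projects isomorphically to a subgroup $J'\leq H$, which contains $J_0=J\cap H$ with index two. We have $m(J_0)-m(J')=\dim(V\sigma)^J>0$. By \ref{def:adm}(c),
$$\dim\nu^J=m(J_0)-2m(J')\geq0.$$
If equality holds, then $V\cong V\sigma$ over $J$ by \ref{def:adm}(d). So Lemma \ref{lem:hopf} applies with $C=S(V\sigma)$, and the third case is complete.

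The restriction to $H$ of a transfer from $H$ is the sum of an element and its conjugate, so it contains $[H/1]$ with even coefficient. The restriction of $\tr_J^{\tH}(u_J)$ is $[H/J\cap H]$. If $J\cap H$ were trivial, then $J=\la(t,c)\ra$ with $\dim\nu^J=0$, and $t$ would be a middle involution. Hence the coefficient of $[H/1]$ in $\rho$ is even.

If $H\neq1$, this says that $k$ is even in \eqref{eq:rho}. In this case $s,s'\in\Lambda_2$, so $b_K(x_s,x_{s'})=\kappa$, and the claim follows. If $H=1$, it says that $\lambda_K(x_s,x_{s'})$ is even. Here $s'=ts$, where $t$ is trivial or a non-middle involution, so $t$ lies in the image of $\Omega$ by \ref{def:adm}(b). For $K=1$, the number $b_K(x_s,x_{s'})$ is even by Proposition \ref{prop:form}(iii). For $K\neq1$, we have $s\in\Lambda_2$, so $s'=s$ and $b_K(x_s,x_s)=\ve_{s_0}+\ve_s$ is even. This proves the claim.

\step{Step 5: conclusion.} Let $\{\alpha_s\}$ be the basis dual to $\{x_s\}$. Let $D_{s,s'}$ be the sum of the forms $\alpha_u\otimes\alpha_{u'}$ over the $P\times C_2$-orbit of $(s,s')$. Then $\lambda_K-b_K$ is the sum of the $d_{s,s'}D_{s,s'}$ over these orbits. The generator \eqref{eq:even} of $Q_P$ defined by $\alpha_s$ and $\alpha_{s'}$ is $|\tH|D_{s,s'}$. If $(t,c)\in\tH$ with $t$ middle, then the generator \eqref{eq:odd} defined by $\alpha_s$ and $t$ is $|H|D_{s,s'}$. By Steps 3 and 4, it follows that $\lambda_K-b_K\in Q_P\otimes\Zp$. Summing translates over the cosets of $P$ carries $Q_P$ into $Q_\Gamma$, and multiplies $\lambda_K-b_K$ by the unit $[\Gamma:P]$.
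\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:real}]
We thicken $Z$ using Lemma \ref{lem:extend}, and adjust $\lambda_K$ as soon as the handles of type $K$ are attached. Later handles do not change $W^K$. If $K\neq1$, Proposition \ref{prop:cong} shows that $\lambda_K-b_K$ is congruent to an element of $Q_\Gamma$ modulo $2|G|R_K$. So Lemma \ref{lem:move} makes $\lambda_K$ standard. If $K=1$, the proposition applies at every prime, so $\lambda_1-b_1\in Q_G$, and we can arrange that $\lambda_1=b_1$.

Put $m=m(1)$. The $2m$-manifold $W$ is $(m-1)$-connected, has handles of index at most $m$, and has a unimodular intersection form. So $X=\partial W$ is a homotopy sphere. For $K\in\cI$ we have $\dim X^K=2m(K)-1$. For $K\notin\cI$, the set $W^K$ lies in the interior of $W$, so $X^K$ is empty.

Since $B$ is contractible, $W$ is stably parallelizable. Its signature is $8r|G|$ for some integer $r$, so by \cite{KM}, $X$ is $r|G|$ times the Milnor sphere $\Sigma$. The equivariant connected sum of $X$ with $|G|$ copies of $-r\Sigma$, along a free orbit, is the standard sphere.
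\end{proof}

\section{The proof of Theorem A}\label{sec:A}

We first construct admissible functions, and then prove the converse.

For a $p$-group $P$ with a normal elementary abelian subgroup $F\neq1$, let $\chi_{P,F}$ be the character induced from the reduced regular representation of $F$. It is constant on $F\smallsetminus\{1\}$ and vanishes outside $F$. The dimension of its $K$-fixed subspace is proportional to
$$(|F|-|K\cap F|)/|K|.$$
So $K$ has fixed vectors exactly when $F\not\leq K$, and conditions (c) and (d) of Definition \ref{def:adm} hold for subgroups of $P$. These two conditions also hold for the regular character, which we denote by $\chi_{P,1}$.

\begin{lemma}\label{lem:U}
Let $N$ be $3{\cdot}A_6$ or one of the groups in \textup{(iv)}. Then $N$ has a complex representation $U$ such that each non-trivial subgroup $K$ with $U^K\neq0$ has rank one and prime power order, and satisfies $\dim U^K=\frac13\dim U$. The only exception to this formula is at the $2$-subgroups of $PSU_3(4)$, where the character of $U$ restricts to a Sylow subgroup $P$ as a rational multiple of $\chi_{P,Z(P)}$.
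\end{lemma}

\begin{proof}
The groups $\Delta_k$, $A_5$, $PSL_2(7)$ and $3{\cdot}A_6$ embed in $SU(3)$. The stabilizer of a non-zero vector lies in $SU(2)$, so it has rank at most one and acts freely on the unit sphere of the complementary plane. If its order is not a prime power, then it contains an element whose order is not a prime power. The first three groups have no such elements. In $3{\cdot}A_6$, each such element has a non-trivial scalar as a power, and so fixes no non-zero vector. For $3{\cdot}A_6$ we take $U$ to be the sum of the four Galois conjugate $3$-dimensional representations, so that its character is invariant under all automorphisms.

For $PSU_3(3)$ and $PSU_3(4)$, take the irreducible representations of degrees $6$ and $12$. By the character tables \cite{At}, the non-trivial elements with fixed vectors, and their character values, are as follows:
$$
\begin{array}{c|ccc}
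PSU_3(3)&2A&3B&4C\\ \hline
&-2&0&2
\end{array}
\qquad
\begin{array}{c|cccc}
PSU_3(4)&2A&3A&4A&5E,5F\\ \hline
&-4&0&0&2
\end{array}
$$
These values show that four-groups, and dihedral groups of order $6$ or $10$, have no fixed vectors. Every subgroup $(\bZ/3)^2$ or $(\bZ/5)^2$ meets a class which is not listed. So if $U^K\neq0$, then $K$ has rank at most one and all its elements have prime power order.

Suppose that $|K|$ is not a prime power. It is not odd, since a group of order $15$ is cyclic. An involution of $K$ is not central, and so it does not lie in $O_2(K)$. By the Baer--Suzuki theorem it inverts an element of odd prime order, giving a dihedral subgroup, which is a contradiction. The dimensions follow from the table.
\end{proof}

\begin{proof}[The proof of existence]
By Theorem \ref{thm:real}, it is enough to find an admissible $\chi$ for which the members of $\cI$ have rank at most one. We choose a character on each $H_p$, and then take multiples of a common degree.

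Let $p$ be an odd prime not dividing $|\Omega|$, and put $F=\Omega_1(Z(G_p))$. Since $G$ is $\Qd(p)$-free, $F$ is strongly closed in $G_p$. This is \cite[Theorem 35]{J} if $\rk_pG=2$, and is clear otherwise. So $\chi_{G_p,F}$ is invariant under conjugation in $G$, and we use it on $H_p$. Every subgroup $(\bZ/p)^2$ of $G_p$ contains $F$, and so has no fixed vectors.

In case (i), take $\Omega=1$. In case (ii), let $\Omega$ be generated by a central involution. If $N$ is a four-group, take $\Omega=N$. In all three cases use $\chi_{G_2,\Omega}$ on $H_2=G_2$. The resulting $\chi$ is admissible. No four-group lies in $\cI$, since there are none in case (i), and in the other two cases every four-group contains $\Omega$.

In the remaining cases, take $\Omega=N$, and use the character of $H_2$ induced from $U$. If $H_2=N$, then (a)--(d) hold on $H_2$ by Lemma \ref{lem:U}. Otherwise $N=3{\cdot}A_6$, and $N$ still contains all the involutions of $H_2$. A subgroup $K\neq1$ of $H_2$ then meets $N$ non-trivially, and $m(K)=m(K\cap N)/[KN:N]$. If $K\in\cI$ and $K\not\leq N$, then $K\cap N$ has even order, so $K$ is a $2$-group. This gives (a)--(d), and shows that $K$ has rank one.

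It remains to treat the odd primes $p$ dividing $|N|$. If $N=3{\cdot}A_6$ and $p=3$, use $\chi_{G_3,Z(N)}$. Its restriction to $G_3\cap N$ is proportional to the character of $U$, and every subgroup $(\bZ/3)^2$ contains $Z(N)$.

In all other cases $G_p=N_p\times O_p$, where $N_p$ and $O_p$ are Sylow subgroups of $N$ and $C_G(N)$. If $O_p=1$, use $U$. If $O_p\neq1$, then both factors have rank one, so $O_p$ is cyclic and, for these groups $N$, we have $|N_p|=p$. Use $U\otimes U'$, where $U'$ is the sum of the faithful irreducible representations of $O_p$. The character of $U'$ depends only on the orders of elements, so the character of $U\otimes U'$ is invariant under conjugation in $G$. A non-trivial subgroup with fixed vectors meets $O_p$ trivially, and so has order $p$. Its fixed space has at most $1/3$ of the total dimension if it lies in $N$, and at most $1/(p-1)$ otherwise. Thus (c) holds.

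An element of $G_p$ which is conjugate into $H_2$ lies in $N$, where the chosen characters agree. So they define an admissible $\chi$.
\end{proof}

For a smooth action on a mod $2$ homology sphere $X$, and a $2$-group $Q$, put $d(Q)=\dim X^Q+1$, with $d(Q)=0$ if $X^Q$ is empty. We write $d(t)$ for $d(\la t\ra)$. If a four-group $\{1,a,a',a''\}$ acts without a common fixed point, then Borel's formula \cite[III.5]{tD} gives
\begin{equation}\label{eq:borel}
d(a)+d(a')+d(a'')=d(1).
\end{equation}

The next lemma is a form of Milnor's theorem \cite{Mi}; see Straume \cite{St} for its generalization to dihedral actions. The role of Milnor's condition for normalizer quotients is noted in \cite[Section 10]{H}.

\begin{lemma}\label{lem:milnor}
Let $t$ and $t'$ be smooth involutions of a closed manifold $X$ with the mod $2$ homology of a sphere. If $tt'$ has no fixed point, then $d(t)+d(t')=d(1)$.
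\end{lemma}

\begin{proof}
The space $C=\{(x,y)\in X\times X: y\neq t'x\}$ is invariant under interchange of the factors, and the fixed set is $X\smallsetminus X^{t'}$. The first projection $C\to X$ is a fibre bundle with mod $2$ acyclic fibre. So the section $x\mapsto(x,tx)$ is a mod $2$ homology equivalence, and it is equivariant when $X$ is given the involution $t$. By Smith theory, $X^t\to X\smallsetminus X^{t'}$ is a mod $2$ homology equivalence. Now apply Alexander duality.
\end{proof}

\begin{proof}[The proof of the converse]
Let $G$ act smoothly on a homotopy sphere $X$ with rank one prime power isotropy. Then $G$ is $\Qd(p)$-free by \cite[Proposition 5.4]{HY16}. Assume that (i) and (ii) fail, and let $O$ be the largest normal subgroup of odd order. Every involution lies in a four-group. No involution acts trivially, since it would be the only involution in the kernel of the action, and hence central.

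Let $a$ be an involution with $d(a)>0$. We claim that
\begin{equation}\label{eq:star}
\text{every involution of }C_G(a)\text{ lies in }O_2(C_G(a)).
\end{equation}
If not, the Baer--Suzuki theorem gives an involution $t\in C_G(a)$ which inverts an element $g\neq1$ of odd order in $C_G(a)$. The involutions $t$ and $gt$ act freely on $X^a$, since the isotropy has rank one. Their product has no fixed point on $X^a$, since the isotropy has prime power order. Lemma \ref{lem:milnor} then gives $d(a)=0$, which proves the claim. In particular, the involutions of $C_G(a)$ centralize $C_O(a)$.

Suppose that $d(z)=0$ for an involution $z$. By \eqref{eq:borel}, $z$ commutes with none of its other conjugates. Glauberman's $Z^*$-theorem \cite{Gl} gives $G=O\,C_G(z)$. In a four-group $\{1,z,a,az\}$, both $d(a)$ and $d(az)$ are positive by \eqref{eq:borel}. So $z$ centralizes $C_O(z)$, $C_O(a)$ and $C_O(az)$, and these generate $O$. Thus $z$ is central, a contradiction. Hence \eqref{eq:star} holds for all involutions $a$. The same generation argument now shows that $N$ centralizes $O$.

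\step{Case 1: $O_2(G)\neq1$.} Since (ii) fails, $F=\Omega_1(Z(O_2(G)))$ is a four-group. If $N=F$, then (iii) holds. Otherwise there is an involution $t\in G_2\smallsetminus F$. It acts non-trivially on $F$, so $G/C_G(F)\cong S_3$. Then $\Omega_1(Z(G_2))$ is not strongly closed, and by \cite[Proposition 39]{J} the group $G_2$ is dihedral, semi-dihedral or wreathed. As $F$ is a normal four-group, $G_2\cong\bZ/2^k\wr\bZ/2$ for some $k\geq1$, with base group $A=C_{G_2}(F)$.

An automorphism of $A$ of odd order which fixes $F$ is trivial. So Burnside's transfer theorem gives $C_G(F)=O\rtimes A$. The conjugates of $[A,t]$ under $N_G(A)$ generate $A$, so $A\leq N$ and $C_G(F)=O\times A$. Now $N/A$ is a central extension of $S_3$ by the odd order group $N\cap O$. Such an extension is a direct product. Since $N/A$ is generated by involutions, $N\cap O=1$ and $G=N\times O$.

The normalizer in $N$ of a Sylow $3$-subgroup is a complement $S_3$ to $A$. Its elements of order $3$ fix no non-trivial element of $A$. So the action on $A$ factors through the matrix summand $M_2(\bZ/2^k)$ of $\bZ/2^k[S_3]$, and is unique up to isomorphism. Thus $N\cong\Delta_k$.

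\step{Case 2: $O_2(G)=1$.} Since $N$ centralizes $O$, the group $\overline G=G/O$ also has $O_2(\overline G)=1$. Every non-abelian simple group contains a four-group. So $L\leq\overline G\leq\operatorname{Aut}L$ for a simple group $L$ of $2$-rank two. By \cite{ABG}, $L$ is one of
$$PSL_2(q),\ PSL_3(q),\ PSU_3(q)\ \ (q\text{ odd}),\quad PSU_3(4),\quad A_7,\quad M_{11}.$$
Property \eqref{eq:star} passes to $\overline G$ and its subgroups.

In $PSL_3(q)$ and $PSU_3(q)$ with $q>3$ odd, the centralizer of $\operatorname{diag}(-1,-1,1)$ has a quasisimple normal subgroup $SL_2(q)$, which $\operatorname{diag}(1,-1,-1)$ does not centralize. In $PSL_3(3)$ and $M_{11}$, the centralizer of an involution is $GL_2(3)$, which has involutions outside $O_2(GL_2(3))=Q_8$. In $A_7$, the element $(12)(56)$ inverts $(567)$ in the centralizer of $(12)(34)$. So all these groups violate \eqref{eq:star}.

Let $L=PSL_2(q)$, with $q\geq5$ and $q\equiv e=\pm1\pmod4$. The centralizer of an involution is dihedral of order $q-e$, so $q-e=2^r$ by \eqref{eq:star}. All involutions of $L$ are conjugate, so the involutions of $G$ above them have $d=d(1)/3$. Choose two of these whose images generate a dihedral group of order $q+e$. By Lemma \ref{lem:milnor} their product has a fixed point, so $(q+e)/2$ is a prime power. Since $3$ divides $|L|$, one of $q=2^r+e$ and $(q+e)/2=2^{r-1}+e$ is a power of $3$. The only such powers greater than $1$ which are adjacent to a power of $2$ are $3$ and $9$. Hence $q\in\{5,7,9,17\}$.

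For these $q$, the group $PGL_2(q)$ violates \eqref{eq:star}, since an outer involution has a dihedral centralizer of order $2(q+e)$. The groups $S_6$, $PSU_3(3).2$ and $PSU_3(4).2$ have $2$-rank at least three. So $\overline G=L$, or $L=A_6$ and $\overline G=M_{10}$. In both cases $N$ is a central extension of $L$ by a group of odd order, and $N$ is perfect because it is generated by involutions. The Schur multipliers \cite{At} show that $N\cong L$ or $N\cong3{\cdot}A_6$. Unless $N$ is $A_6$, $3{\cdot}A_6$ or $PSL_2(17)$, we obtain (iv).
\end{proof}

\begin{proof}[The proof of Corollary B]
We use the bundle construction of \cite{U} and \cite{UY}. Let $X$ be the odd-dimensional sphere constructed above. A non-trivial isotropy subgroup $K$ has a unique subgroup $F$ of prime order, and $\chi_{K,F}$ is the character of a representation which is free away from the origin. Multiples of these characters of a common degree are compatible. Theorem \ref{thm:LO} gives a complex $G$-vector bundle over $X$, which we may take to be smooth, with a free action on its sphere bundle. Since $\widetilde K(X)=0$, a large multiple of this bundle is trivial when the action is ignored. Its sphere bundle is then a product of two spheres.
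\end{proof}

\section{Discussion and examples}\label{sec:ex}

The first two examples compare Theorem A with \cite[Theorem A]{HY16}.

\begin{example}
Let $G=(\bZ/p)^2\times(\bZ/q)^2$ for distinct primes $p$ and $q$. By Theorem A, $G$ acts smoothly on a sphere with rank one prime power isotropy. In any such action, some subgroup of order $p$ has a non-empty fixed set, on which $(\bZ/q)^2$ acts freely. This fixed set is therefore not a homotopy sphere. So no linear action, and no finite $G$-homotopy representation, has isotropy of this kind.
\end{example}

\begin{example}
The groups $S_5$ and $PSL_2(q)$, for primes $q\geq5$, have finite homotopy representations with rank one prime power isotropy \cite{HPY}, \cite{HY16}. By Theorem A, $S_5$ has no smooth action of this kind on a sphere, and neither does $PSL_2(q)$ unless $q\in\{5,7,17\}$. Thus the hypotheses of \cite[Theorem A]{HY16} do not suffice for a smooth action. Among simple groups, Theorem A leaves only the four linear examples in (iv), together with the undecided groups $A_6$ and $PSL_2(17)$.
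\end{example}

\begin{remark}
Let $G$ have rank one, and suppose that its involution, if there is one, is central. Take $\Omega$ to be generated by this involution, and use the characters $\chi_{G_p,F}$ with $|F|=p$. Then $\cI=\{1\}$, so Theorem \ref{thm:real} recovers the existence of free actions in \cite{MTW}.
\end{remark}

\begin{proof}[The proof of Theorem C]
The group has rank two, and it is $\Qd(p)$-free because its odd Sylow subgroups have order at most $p^2$. Suppose that it acts smoothly on a homotopy sphere $X$ with isotropy of rank at most one. Let $u\in S_4$ be a $4$-cycle and put $z=u^2$. The three double transpositions are conjugate, so $d(z)=d(1)/3>0$ by \eqref{eq:borel}.

Let $D$ be the dihedral group of order $8$ containing $u$. Two of the three involutions of $D/\la z\ra$ come from four-groups, and so act freely on $X^z$. Formula \eqref{eq:borel} for this action gives $d(u)=d(z)$. Hence the closed manifolds $X^u\subseteq X^z$ are mod $2$ homology spheres of the same dimension, and so they are equal.

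The subgroup $(\bZ/5)^2$ centralizes $z$, so it acts on $X^z$. As $u$ acts trivially on $X^z$, so does the commutator subgroup $[(\bZ/5)^2,u]=(\bZ/5)^2$. This gives an isotropy subgroup of rank two, a contradiction.
\end{proof}

\end{document}
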